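\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}

\title{Nash equilibria in infinite sequential games\\ with partially ordered and arbitrary preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Roux and Pauly derived Nash equilibria in multi-player infinite sequential games from two-player determinacy, for preferences that are strict weak orders. We extend their transfer theorem to strict partial orders, with any number of players and choices, although a suitable linear extension need not exist.

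We then drop all order assumptions and ask whether a game has an equilibrium as soon as every player always has a best response. For finitely many choices and $F_\sigma$ preferences, ZFC proves that it does. For Borel preferences the statement is equivalent to analytic determinacy. The equivalence persists for two players whose preferences are $G_\delta$ strict partial orders with a maximal element in every non-empty closed set.
\end{abstract}

\section{Introduction}
This article is about how far two-player determinacy carries in games with many players and many outcomes. \name{Mertens} and \name{Neyman} \cite{mertens} obtained $\varepsilon$-Nash equilibria from \name{Martin}'s Borel determinacy \cite{martin75}. \name{Le Roux} \cite{leroux} obtained exact equilibria for preferences without infinite ascending chains. \name{Le Roux} and \name{Pauly} \cite[Theorems 25 and 26]{lp} allowed such chains under a condition on their limits, but required the preferences to be strict weak orders. They point out two obstacles to treating partial orders by linear extension: the extension may violate the limit condition, and it may call for much more determinacy.

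Our first result, Theorem~\ref{thm:partial}, removes this restriction. It applies to strict partial orders, contains the transfer theorem of \cite{lp}, and needs determinacy only for the sets of plays preferred to a single play. Example~\ref{ex:nolinear} shows that the first obstacle is real, so the proof has to work with the partial order itself.

For strict weak orders, the limit condition of \cite[Theorem 26]{lp} is exactly what is needed in the finitely branching games where only one player has decisions to make. For partial orders it asks for more. The statement one would like is therefore the following, with no order assumption at all:
\begin{quote}
\emph{If the preferences are Borel and every player has a best response to every strategy profile, then there is a Nash equilibrium.}
\end{quote}
We determine its status for games with countably many choices. A second transfer principle, Theorem~\ref{thm:br}, derives it from analytic determinacy, and proves it in ZFC for real-valued payoffs and, with finitely many choices, for $F_\sigma$ preferences. Theorem~\ref{thm:equiv} shows that already its restriction to $G_\delta$ partial orders implies analytic determinacy. So the statement holds if there is a measurable cardinal, and fails in G\"odel's $L$. Table~\ref{tab} summarizes the results.

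Unordered preferences have recently been studied on finite graphs. \name{Bruy\`ere}, \name{Grandmont} and \name{Raskin} \cite{bgr} prove existence of equilibria for $\omega$-recognizable preorders, which have finitely many classes. With \name{Filiot} \cite{bfgr} they characterize the equilibrium plays for $\omega$-automatic relations by means of a set-valued notion of value, which we also use. For a single decision maker, \name{Kukushkin} \cite{kukushkin} showed that having maximal elements in all compact sets cannot be expressed by forbidding configurations. Our lower bound builds on \name{Harrington}'s theorem \cite{harrington} that analytic determinacy yields sharps. We need a stronger form of it, Proposition~\ref{prop:two}, which provides two disjoint cofinal sets of degrees that are \emph{both} coanalytic.

\begin{table}[t]
\centering\small
\textbf{Overview}\medskip

\begin{tabular}{lll|ll}
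Preferences & One-player condition & Choices & \multicolumn{2}{l}{Always an equilibrium?}\\
\hline\hline
partial orders, Borel upper sets & combs and fans & any & yes & Cor.~\ref{cor:partial}\\
Borel real-valued payoffs & best responses & countable & yes & Cor.~\ref{cor:br}\\
$F_\sigma$ relations & best responses & finite & yes & Cor.~\ref{cor:br}\\
\hline
Borel or analytic relations & best responses & countable & iff Det & Thm.~\ref{thm:equiv}\\
$G_\delta$ partial orders & maxima & two & iff Det & Thm.~\ref{thm:equiv}\\
\hline
partial orders, Borel upper sets & maxima & two & no & Ex.~\ref{ex:bernstein}
\end{tabular}
\caption{``Det'' is analytic determinacy. ``Maxima'' means that each preference has a maximal element in every non-empty closed set of plays.}
\label{tab}
\end{table}

\section{Background}
We work in ZFC and use the games of \cite{leroux,lp}.

\begin{definition}
An \emph{infinite sequential game} $\langle A,C,d,O,v,(\prec_a)_{a\in A}\rangle$ consists of non-empty sets $A$, $C$ and $O$ of players, choices and outcomes, an owner function $d:C^*\to A$, an outcome function $v:C^\omega\to O$, and a binary relation $\prec_a$ on $O$ for each player $a$.
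\end{definition}

Elements of $C^*$ are \emph{nodes}, those in $d^{-1}(a)$ are \emph{$a$-nodes}, and elements of $C^\omega$ are \emph{plays}. We write $\sqsubseteq$ and $\sqsubset$ for the prefix and proper prefix relations. The set $C$ is discrete and $C^\omega$ has the product topology. For plays, $p\prec_a q$ means $v(p)\prec_a v(q)$, that is, $a$ prefers $q$. We write $p\preceq_a q$ if $p=q$ or $p\prec_a q$. Topological properties of $\prec_a$ refer to this relation on plays. The \emph{upper set} of $p$ is $U_a(p)=\{q\mid p\prec_a q\}$.

A \emph{strict partial order} is an irreflexive transitive relation. It is a \emph{strict weak order} if its complement is transitive too. In that case a set $I$ is a \emph{terminal interval} if $o\in I$ and $\neg(o'\prec o)$ imply $o'\in I$. The terminal intervals are linearly ordered by inclusion, and include the sets $\{o'\mid o\prec o'\}$.

A \emph{strategy} of $a$ is a map $s:d^{-1}(a)\to C$, and a \emph{profile} is a map $\tau:C^*\to C$. Let $P(\gamma,s)$ be the set of plays that extend $\gamma$ and follow $s$ from $\gamma$ on. The strategy $s$ \emph{forces} $Y\subseteq C^\omega$ \emph{from} $\gamma$ if $P(\gamma,s)\subseteq Y$. The set $Y$ is \emph{determined for $a$} if, from each node, either $a$ can force $Y$ or the other players can jointly force its complement. Borel sets have this property \cite{martin75}.

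\begin{definition}[Best response]
Let $M_a(\tau)$ be the set of plays that follow the profile $\tau$ at all nodes not owned by $a$. A play $p\in M_a(\tau)$ is a \emph{best response} of $a$ to $\tau$ if $U_a(p)\cap M_a(\tau)=\emptyset$. A play is \emph{acceptable} to $a$ if it is a best response of $a$ to some profile. A profile is a \emph{Nash equilibrium} if the play it induces is a best response to it for every player.
\end{definition}

The role of the value of a node is taken, as in \cite{bfgr}, by the set
\[F_a(\gamma)=\{p\in C^\omega\mid a\text{ can force }U_a(p)\text{ from }\gamma\}.\]

\begin{observation}
If $d(\gamma)=a$ then $F_a(\gamma)=\bigcup_cF_a(\gamma c)$. Otherwise $F_a(\gamma)=\bigcap_cF_a(\gamma c)$. If $\prec_a$ is transitive, then $F_a(\gamma)$ is downward closed.
\end{observation}

Call $\gamma c$ an \emph{$a$-exit} of $p$ if $\gamma$ is an $a$-node, $\gamma\sqsubset p$, and $\gamma c$ is not a prefix of $p$. The next lemma is the familiar construction by threats; compare \cite{mertens,leroux,bfgr}.

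\begin{lemma}\label{lem:threat}
Let $p$ be a play.
\begin{enumerate}
\item If $p$ is acceptable to all players, it is induced by a Nash equilibrium.
\item Let $\prec_a$ be irreflexive and $U_a(p)$ be determined for $a$. Then $p$ is acceptable to $a$ iff $p\notin F_a(\delta)$ for every $a$-exit $\delta$ of $p$.
\end{enumerate}
\begin{proof}
1. Let $p$ be a best response of $a$ to $\tau_a$. Let $\sigma$ follow $p$ along $p$, and let it agree with $\tau_a$ at all nodes extending an $a$-exit of $p$. Then $\sigma$ induces $p$, and $M_a(\sigma)\subseteq M_a(\tau_a)$ for all $a$.

2. Let $p\in M_a(\tau)$. If $a$ can force $U_a(p)$ from an $a$-exit, then taking that exit and doing so against $\tau$ gives a play in $U_a(p)\cap M_a(\tau)$. Conversely, if she cannot do so from any $a$-exit, the others can force the complement of $U_a(p)$ from each $a$-exit. Then $p$ is a best response to any profile that follows $p$ and uses these joint strategies.
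\end{proof}
\end{lemma}

In particular, an equilibrium exists once each player can force, from the root, the set of plays acceptable to her: let all players use such strategies at once. Both transfer theorems are proved in this way.

\section{Infinite sequential games with partially ordered preferences}
Ascending sequences of plays matter in two shapes.

\begin{definition}[Combs and fans]
A sequence $(t^n)_{n\in\N}$ of plays is an \emph{$a$-comb} with \emph{spine} $p\in C^\omega$ and \emph{branching nodes} $\gamma_0\sqsubset\gamma_1\sqsubset\cdots$ if each $\gamma_n$ is an $a$-node and is the longest common prefix of $t^n$ and $p$. It is an \emph{$a$-fan} if the $t^n$ pass through pairwise distinct children of one $a$-node. In both cases it is \emph{ascending} if $t^n\prec_at^{n+1}$ for all $n$.

Player $a$ satisfies the \emph{comb condition} if $t^n\prec_ap$ for all $n$ whenever $(t^n)$ is an ascending $a$-comb with spine $p$. She satisfies the \emph{fan condition} if there is no ascending $a$-fan.
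\end{definition}

The comb condition is the condition of \cite[Theorem 26]{lp}. The fan condition is vacuous for finite $C$.

With a partial order, a player may be able to guarantee several incomparable things but not all of them together. Lemma~\ref{lem:local} provides a substitute for an optimal strategy: one that never produces a play she could have beaten for sure.

\begin{lemma}\label{lem:local}
Let $\prec_a$ be a strict partial order, and let $a$ satisfy the comb and fan conditions. If $a$ can force an upward closed set $Y$ of plays from $\delta$, then she can force $Y\setminus F_a(\delta)$ from $\delta$.
\begin{proof}
We omit the subscript $a$. Put $Z=Y\setminus F(\delta)$ and $B=Y\cap F(\delta)$. Let $K$ be the set of nodes extending $\delta$ from which $a$ cannot force $Z$, and suppose that $\delta\in K$. Then $B\neq\emptyset$, and we have:
\begin{enumerate}
\item[(a)] Every child of an $a$-node in $K$ is in $K$.
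\item[(b)] If $\gamma\in K$ and $y\in B\cap F(\gamma)$, then some $t\in B$ extends $\gamma$ and satisfies $y\prec t$.
\end{enumerate}
For (b), note that a strategy forcing $U(y)\subseteq Z\cup B$ from $\gamma$ does not force $Z$. Define
\[S(\gamma)=\{y\in B\mid \text{every $y'\in B$ with $y\preceq y'$ lies in $F(\gamma)$}\}.\]
The set $S(\gamma)$ is contained in $F(\gamma)$ and is upward closed within $B$. Moreover $S(\delta)=B$, and $S(\gamma)\subseteq S(\gamma c)$ if $d(\gamma)\neq a$.

\medskip\noindent\emph{Claim 1. If $\gamma\in K$ is an $a$-node and $y\in S(\gamma)$, there are $c\in C$ and $y'\succeq y$ with $y'\in S(\gamma c)$.}

Suppose not, and let $y^0=y$. Given $y^n\in B$ with $y^n\succeq y$, we have $y^n\in F(\gamma)$, so $y^n\in F(\gamma c_n)$ for some $c_n$. By (a) and (b), some $t^n\in B$ extends $\gamma c_n$ and satisfies $y^n\prec t^n$. As $t^n\notin S(\gamma c_n)$, there is $y^{n+1}\in B\setminus F(\gamma c_n)$ with $t^n\preceq y^{n+1}$. Since $F(\gamma c_n)$ is downward closed, it contains no $y^m$ with $m>n$. Hence the $c_n$ are distinct and $(t^n)$ is an ascending fan, a contradiction.

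\medskip\noindent\emph{Claim 2. No $q\in B$ extending $\delta$ satisfies $\gamma\in K$ and $q\in S(\gamma)$ for all $\gamma$ with $\delta\sqsubseteq\gamma\sqsubset q$.}

Suppose that $q$ does. Take any such $\gamma$ and any $y\in B$ with $y\succeq q$. Some strategy forces $U(y)$ from $\gamma$. As $q\notin U(y)$, this strategy leaves $q$ through an $a$-exit $\gamma'c$ with $\gamma\sqsubseteq\gamma'$, and $y\in F(\gamma'c)$. By (a) and (b), some $t\in B$ extends $\gamma'c$ and satisfies $y\prec t$. Start with $y=q$, and repeat with $t$ in place of $y$ and a prefix of $q$ longer than $\gamma'$. This gives an ascending comb $(t^n)$ with spine $q$ and $q\prec t^0$. The comb condition gives $t^0\prec q$, a contradiction.

\medskip
We now describe how $a$ forces $Z$ from $\delta$. If the play leaves $K$, she switches to a strategy forcing $Z$. Until then she keeps a play $y\in B$ and a strategy $s$ such that, at the current node $\gamma$,
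\begin{equation}\label{eq:inv}
P(\gamma,s)\subseteq U(y)\qquad\text{and}\qquad B\cap U(y)\cap\gamma C^\omega\subseteq S(\gamma).
\end{equation}
At $\delta$, any $y\in B$ and any $s$ forcing $U(y)$ will do. Moves of the other players preserve \eqref{eq:inv}. At an $a$-node $\gamma$, let $c=s(\gamma)$. If \eqref{eq:inv} holds at $\gamma c$, she chooses $c$.

Otherwise she makes a \emph{revision}. There is a play $t\in B\cap U(y)$ extending $\gamma c$ with $t\notin S(\gamma c)$. Take $t'\in B\setminus F(\gamma c)$ with $t\preceq t'$. By \eqref{eq:inv} we have $t\in S(\gamma)$, so $t'\in S(\gamma)$. Claim~1 gives $c'$ and $y'\succeq t'$ with $y'\in S(\gamma c')$. Since $y'\notin F(\gamma c)$, we have $c'\neq c$. She chooses $c'$, replaces $y$ by $y'$, and replaces $s$ by a strategy forcing $U(y')$ from $\gamma c'$. This restores \eqref{eq:inv}. Note that $y\prec t\preceq y'$, and that $t$ branches off the actual play at $\gamma$.

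Let $q$ be a resulting play that stays in $K$. Then $q$ is above every value taken by $y$. Indeed, with finitely many revisions $q$ follows the last $s$, and with infinitely many the plays $t$ form an ascending comb with spine $q$. So $q\in Y$. If $q$ were in $B$, then \eqref{eq:inv} would contradict Claim~2. Hence $q\in Z$. Thus $a$ forces $Z$ from $\delta$, contrary to $\delta\in K$.
\end{proof}
\end{lemma}

The second lemma passes from a single node to all nodes along the play. As in the deepening construction of \cite{leroux}, the player changes her strategy only when she has to. We isolate the hypotheses that are really used, so that the resulting theorem covers the one in \cite{lp}.

\begin{lemma}\label{lem:global}
Let $a$ be a player, and assume the following.
\begin{enumerate}
\item $\prec_a$ is a strict partial order.
\item Let $(t^n)$ be an ascending $a$-comb with spine $p$ and branching nodes $\gamma_n$. If $t^n\in F_a(\gamma_n)$ and $t^{n+1}\notin F_a(\gamma_n)$ for all $n$, then $t^n\prec_ap$ for all $n$.
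\item Whenever $a$ can force an upward closed set $Y$ from a node $\gamma$, she can force $Y\setminus F_a(\gamma)$ from $\gamma$.
\end{enumerate}
Then $a$ has a strategy such that every play $p$ following it satisfies $p\notin F_a(\delta)$ for all $a$-exits $\delta$ of $p$.
\begin{proof}
We omit the subscript $a$. The player keeps a current strategy $s$, initially arbitrary. At an $a$-node $\gamma$ she follows $s$, unless there are $c\neq s(\gamma)$ and $y\in P(\gamma,s)\cap F(\gamma c)$. In that case we claim that there are a strategy $s'$ and a play $t\succeq y$ extending $\gamma$ such that
\begin{equation}\label{eq:rev}
t\in F(\gamma),\qquad t\text{ does not extend }\gamma s'(\gamma),\qquad P(\gamma,s')\subseteq U(t)\setminus F(\gamma).
\end{equation}
Let $s''$ choose $c$ at $\gamma$ and force $U(y)$. If $P(\gamma,s'')$ misses $F(\gamma)$, take $s'=s''$ and $t=y$. Otherwise pick $y'\in P(\gamma,s'')\cap F(\gamma)$. By Assumption~3, some $s'$ forces $U(y')\setminus F(\gamma)$ from $\gamma$. The plays $y\prec y'$ pass through different children of $\gamma$, so one of them can serve as $t$. This proves the claim. The player replaces $s$ by $s'$ and chooses $s'(\gamma)$.

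Let $p$ be a resulting play, and let the replacements occur at $\gamma_0\sqsubset\gamma_1\sqsubset\cdots$, with data $y^n$, $t^n$ and $s'_n$. Since $y^{n+1}\in P(\gamma_n,s'_n)$, we get from \eqref{eq:rev} that $t^n\prec y^{n+1}\preceq t^{n+1}$ and $t^{n+1}\notin F(\gamma_n)$. It follows that $y^n\preceq t^n\prec p$ for every replacement. If there are infinitely many, this is Assumption~2. If there are finitely many, it holds because $p$ follows the last $s'_n$.

Now let $\gamma c$ be an $a$-exit of $p$, and let $s$ be the strategy actually followed at $\gamma$. Whether or not a replacement took place there, $P(\gamma,s)$ misses $F(\gamma c)$. If no replacement comes later, then $p\in P(\gamma,s)$. Otherwise the next $y^n$ lies in $P(\gamma,s)$, and $y^n\prec p$. As $F(\gamma c)$ is downward closed, $p\notin F(\gamma c)$ in both cases.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:partial}
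Let $\langle A,C,d,O,v,(\prec_a)_{a\in A}\rangle$ be a game in which every player $a$ satisfies Assumptions 1--3 of Lemma~\ref{lem:global}, and every set $U_a(p)$ is determined for $a$. Then the game has a Nash equilibrium.
\begin{proof}
Let each player use the strategy from Lemma~\ref{lem:global}, and apply both parts of Lemma~\ref{lem:threat} to the induced play.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:partial}
A game has a Nash equilibrium if the preferences are strict partial orders with Borel upper sets and all players satisfy the comb and fan conditions. The sets of players, choices and outcomes may have any cardinality.
\begin{proof}
Combine Lemma~\ref{lem:local}, Borel determinacy and Theorem~\ref{thm:partial}.
\end{proof}
\end{corollary}

The proofs work unchanged on any subtree of $C^*$ without leaves. So Corollary~\ref{cor:partial} extends the existence part of \cite[Theorem 26]{lp}.

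Let us also check that Theorem~\ref{thm:partial} contains \cite[Theorem 25]{lp}. That theorem concerns strict weak orders, and its determinacy assumptions make the preimages of all terminal intervals determined. Let $G_a(\gamma)$ be the intersection of the terminal intervals whose preimages $a$ can force from $\gamma$. The two remaining assumptions are:
\begin{enumerate}
\item[(i)] Player $a$ can force $v^{-1}[G_a(\gamma)]$ from each node $\gamma$.
\item[(ii)] If $G_a$ strictly decreases along $a$-nodes $\gamma_0\sqsubset\gamma_1\sqsubset\cdots\sqsubset p$, then $v(p)\in\bigcap_nG_a(\gamma_n)$.
\end{enumerate}
By (i), we have $y\in F_a(\gamma)$ iff $G_a(\gamma)\subseteq\{o\mid v(y)\prec_a o\}$. For a comb as in Assumption~2, the play $t^{n+1}$ thus witnesses $G_a(\gamma_{n+1})\subsetneq G_a(\gamma_n)$, and (ii) gives $t^n\prec_ap$. Assumption~3 is trivial if $Y$ misses $F_a(\gamma)$. If $y\in Y\cap F_a(\gamma)$, then $v^{-1}[G_a(\gamma)]\subseteq U_a(y)\setminus F_a(\gamma)\subseteq Y\setminus F_a(\gamma)$, and (i) applies.

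In the other direction, one cannot always reach the hypotheses of \cite{lp} by extending the preferences.

\begin{example}\label{ex:nolinear}
Let $C=\N$ and $O=\{0,1\}^*\cup\{\bot\}$. Let $\prec_a$ be the proper prefix order with $\bot$ added at the bottom, and let $\prec_b$ be empty. Player $b$ names binary words $w_0,w_1,\ldots$ one at a time. After $w_n$, Player $a$ either continues, by choosing $0$, or stops with outcome $w_n$. The outcome is $\bot$ if she never stops, or as soon as $b$ names a word equal or comparable to an earlier one. Once the outcome is fixed, all nodes belong to $b$. No $a$-comb or $a$-fan is ascending, so Corollary~\ref{cor:partial} applies.

Let $<$ be any strict weak order extending $\prec_a$. For every word $u$ there is $i\in\{0,1\}$ such that $ui<u'$ for some extension $u'$ of $u(1-i)$. Otherwise neither $u0<u10$ nor $u1<u0$ holds, contradicting $u1<u10$. Put $w_0=ui$, and repeat with $u'$ in place of $u$. This yields words $w_0<w_1<\cdots$, none of which is a prefix of another. If $b$ names these words and $a$ never stops, the sets $G_a$ for $<$ strictly decrease and the outcome is $\bot$. So every such extension violates (ii).
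\end{example}

\section{The best-response argument}
From now on $C$ is countable, and the preferences are arbitrary relations. To certify that a play is acceptable, one exhibits a profile to which it is a best response. We let the player write down such a profile during the play. This is a variant of the unfolding technique of descriptive set theory \cite[Section 21]{kechris}. Normally the opponents gain from seeing a witness. Here they do not gain enough to win, because the witness can be a description of their own behaviour.

Fix an enumeration $\nu_0,\nu_1,\ldots$ of $C^*$ without repetitions such that $|\nu_n|\le n$.

\begin{definition}[Announcement game]
Let $a\in A$ and $W\subseteq C^{C^*}\times C^\omega$. The \emph{announcement game} for $a$ and $W$ has two players, I and II. In round $n$, a choice $c_n$ is made, by I if $d(c_0\cdots c_{n-1})=a$ and by II otherwise. Then I announces some $m_n\in C$. Player I wins iff $(\tau,c_0c_1\cdots)\in W$, where $\tau(\nu_n)=m_n$ for all $n$.
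\end{definition}

\begin{theorem}\label{thm:br}
Consider a game with countably many choices. Assume that for each player $a$ there is a set $W_a\subseteq C^{C^*}\times C^\omega$ with the following properties.
\begin{enumerate}
\item For every profile $\tau$ there is $p\in M_a(\tau)$ with $(\tau,p)\in W_a$.
\item If $(\tau,p)\in W_a$, then $p$ is acceptable to $a$.
\item The announcement game for $a$ and $W_a$ is determined.
\end{enumerate}
Then the game has a Nash equilibrium.
\begin{proof}
Fix $a$, and let $\rho$ be a strategy of II in the announcement game. We define $m_n$ by recursion. Write $\nu_n=c_0\cdots c_{k-1}$. If $d(\nu_n)=a$, let $m_n$ be arbitrary. Otherwise put
\[m_n=\rho(c_0,m_0,\ldots,c_{k-1},m_{k-1}).\]
This uses only earlier values, since $k\le n$. Let $\tau(\nu_n)=m_n$, and take $p\in M_a(\tau)$ with $(\tau,p)\in W_a$. The run with choices $p$ and announcements $(m_n)$ follows $\rho$ and is won by I. So II has no winning strategy, and therefore I has one.

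Player $a$ can follow this strategy in the original game, keeping the announcements to herself. Every resulting play is acceptable to her. Let all players do so, and apply Lemma~\ref{lem:threat}.
\end{proof}
\end{theorem}

By \emph{analytic determinacy} we mean that all two-player win-lose games with countably many choices and an analytic (equivalently, coanalytic) winning set are determined.

\begin{corollary}\label{cor:br}
Consider a game with countably many choices in which every player has a best response to every profile. It has a Nash equilibrium if one of the following holds for each player $a$.
\begin{enumerate}
\item $\prec_a$ is a strict weak order whose terminal intervals have Borel preimages. This includes Borel real-valued payoffs.
\item $C$ is finite, and $\prec_a$ is Borel with $F_\sigma$ upper sets. This includes all $F_\sigma$ relations.
\item $\prec_a$ is analytic, and analytic determinacy holds.
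\end{enumerate}
\begin{proof}
In the first case, the complement of each $F_a(\delta)$ is the preimage of a terminal interval. There are countably many nodes, so by Lemma~\ref{lem:threat} the acceptable plays form a Borel set. Let $W_a$ consist of all $(\tau,p)$ with $p$ acceptable to $a$.

In the other cases, let $W_a$ consist of all $(\tau,p)$ such that $p$ is a best response of $a$ to $\tau$. This is the closed set $\{(\tau,p)\mid p\in M_a(\tau)\}$ minus the projection along $q$ of
\[\{(\tau,p,q)\mid q\in M_a(\tau)\text{ and }p\prec_aq\}.\]
In the third case $W_a$ is thus coanalytic. In the second case the displayed set is Borel with $\sigma$-compact sections over $(\tau,p)$. Its projection is then Borel by the Arsenin--Kunugui theorem \cite[Theorem 18.18]{kechris}, and so is $W_a$. In all cases Theorem~\ref{thm:br} applies.
\end{proof}
\end{corollary}

\section{Absence of Nash equilibria}
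We show that analytic determinacy cannot be removed from Corollary~\ref{cor:br}, even under a much stronger one-player condition. Say that a relation $\prec$ on plays \emph{has maxima} if every non-empty closed set $K$ contains a play $p$ such that $p\prec q$ for no $q\in K$. As the sets $M_a(\tau)$ are closed, this gives best responses, also in every pruning of the game.

Let Players $a$ and $b$ alternately choose bits, and let the outcome be the play itself. For $e\in\{a,b\}$, split the successive moves of $e$ in a play $p\in2^\omega$ into three sequences, by their index modulo $3$. Call the first two $x_e(p)$ and $w_e(p)$. Let $k_e(p)\in\N\cup\{\infty\}$ be the position of the first $1$ in the third. Call $X\subseteq2^\omega$ \emph{$e$-large} if it meets every closed set $K$ with $x_e[K]=2^\omega$.

Let $\theta:2^\omega\to2^\omega$ be addition of $1$ in the $2$-adic integers. All its forward orbits are dense. We use it to ensure that only very large closed sets can lack a maximal element; compare the use of an irrational rotation by \name{Kukushkin} \cite{kukushkin}.

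\begin{lemma}\label{lem:game}
Let $X_a,X_b\subseteq2^\omega$ be disjoint. For $e\in\{a,b\}$, assume that $X_e$ is $e$-large and that $R_e\subseteq2^\omega\times2^\omega$ has first projection $2^\omega\setminus X_e$. Let $p\prec_eq$ iff one of the following holds:
\begin{enumerate}
\item[(i)] $k_e(p)=\infty$, \ $k_e(q)<\infty$, \ $x_e(q)=\theta(x_e(p))$ \ and \ $(p,w_e(q))\in R_e$;
\item[(ii)] $k_e(p)<k_e(q)<\infty$, \ $x_e(q)=x_e(p)$ \ and \ $w_e(q)=w_e(p)$.
\end{enumerate}
Then both preferences are strict partial orders that have maxima, and the game has no Nash equilibrium. If $R_e$ is $G_\delta$, so is $\prec_e$.
\begin{proof}
Irreflexivity and the last assertion are clear. If $p\prec_eq\prec_eq'$, the second step is of type (ii), so $p\prec_eq'$ holds by the same clause as $p\prec_eq$.

Suppose that a non-empty closed set $K$ has no $\prec_e$-maximal element. Let $K_\infty$ be the closed set $\{p\in K\mid k_e(p)=\infty\}$. Each $q\in K\setminus K_\infty$ starts an infinite chain of type (ii) in $K$. An accumulation point of this chain lies in $K_\infty$ and has the same value of $x_e$ as $q$. So $x_e[K_\infty]=x_e[K]$. Each $p\in K_\infty$ is below some element of $K$ by clause (i). This shows that $K_\infty$ misses $X_e$, and that $\theta$ maps the non-empty closed set $x_e[K_\infty]$ into itself. Hence $x_e[K_\infty]=2^\omega$, contradicting largeness.

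Finally, Player $e$ can give $x_e$, $w_e$ and $k_e$ any values, whatever the opponent does. So an equilibrium play $p$ has $k_e(p)=\infty$ by (ii), and then $p\in X_e$ by (i). This cannot hold for both players.
\end{proof}
\end{lemma}

\begin{example}\label{ex:bernstein}
Let $X_a$ be a Bernstein set and $X_b$ its complement, so that both meet every uncountable closed set. Let $R_e=(2^\omega\setminus X_e)\times2^\omega$. Then every upper set is the intersection of an open and a closed set. So having maxima cannot replace the comb condition in Corollary~\ref{cor:partial}.
\end{example}

The relations in Example~\ref{ex:bernstein} are not Borel. For Borel relations we need $X_a$ and $X_b$ to be coanalytic.

\subsection*{Two disjoint coanalytic sets}
We use the following classical results. Reals are elements of $2^\omega$, and $\omega_1^x$ is the least ordinal without an $x$-computable copy.

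\begin{fact}\label{fact}
Let $r$ be a real.
\begin{enumerate}
\item (Martin \cite{martin70}) If every real has a sharp, then analytic determinacy holds.
\item (Jensen's covering theorem, relativized to $r$; see \cite[Chapter 18]{jech}) If $r^\#$ does not exist, then $(\kappa^+)^{L[r]}=\kappa^+$ for every singular cardinal $\kappa$.
\item (Shoenfield; see \cite[Chapter 25]{jech}) $\Sigma^1_2$ statements about reals of $V$ are absolute between $V$ and its forcing extensions.
\item (Spector--Gandy; see \cite{chongyu}) For each $\Sigma_1$ formula $\varphi$, the condition $L_{\omega_1^{x\oplus r}}[x\oplus r]\models\varphi(x,r)$ is provably equivalent to a $\Pi^1_1$ condition on $(x,r)$.
\end{enumerate}
\end{fact}

A \emph{marked order} is a well-order with a unary predicate. For marked orders $S,S'$ and finite tuples $s,s'$ of equal length, $(S,s)\equiv_\beta(S',s')$ is the usual back-and-forth relation: the tuples have the same atomic type, and for each $\gamma<\beta$ any element added on one side can be matched on the other so that $\equiv_\gamma$ holds. An \emph{$\varepsilon$-number} is an ordinal $\eta$ with $\omega^\eta=\eta$. Its \emph{multiples} are the ordinals $\eta\cdot\mu$ with $\mu\geq1$.

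The next two lemmas are versions of results of \name{Karp} \cite{karp} and \name{Vaught} \cite{vaught}, respectively. We prove the forms we need.

\begin{lemma}\label{lem:karp}
Let $\eta$ be an $\varepsilon$-number. Let each of $T$ and $T'$ be an ordered sum of blocks in which exactly the first points of the blocks are marked. Assume that the types of all blocks and of both index sets are multiples of $\eta$. Then $R+T\equiv_\eta R+T'$ for every marked order $R$.
\begin{proof}
Call two ordinals \emph{$\beta$-close} if they are equal, or if both are at least $\omega^\beta$ and leave the same remainder on division by $\omega^\beta$. This implies $\gamma$-closeness for $\gamma<\beta$. Let $\alpha,\alpha'$ be $(\gamma+1)$-close and let $\alpha=\alpha_0+1+\alpha_1$. We claim that $\alpha'=\alpha_0'+1+\alpha_1'$ with $\alpha_i'$ being $\gamma$-close to $\alpha_i$.

We may assume $\alpha=\omega^{\gamma+1}\mu+\rho$ and $\alpha'=\omega^{\gamma+1}\mu'+\rho$, with $\mu,\mu'\geq1$ and $\rho<\omega^{\gamma+1}$. If $\alpha_0=\omega^{\gamma+1}\mu+\rho_0$, take $\alpha_0'=\omega^{\gamma+1}\mu'+\rho_0$. If $\alpha_0<\omega^{\gamma+1}\mu$, take $\alpha_0'<\omega^\gamma\cdot2$ that is $\gamma$-close to $\alpha_0$. Then $\alpha_1$ and $\alpha_1'$ both have the form $\omega^{\gamma+1}\nu+\rho$ with $\nu\ge1$. This proves the claim.

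By keeping corresponding gaps close, we see that $\beta$-close ordinals are $\equiv_\beta$ as orders. In particular, any two multiples of $\eta$ are $\equiv_\eta$. Now match points of $R$ with themselves. To match a point of $T$ or $T'$, first match its block by the back-and-forth strategy for the index sets. Within each pair of matched blocks, match the first points with each other, and use the strategy for multiples of $\eta$ on the remaining points.
\end{proof}
\end{lemma}

For a countably infinite marked order $S$ and $f\in S^\omega$, let the real $D(f)$ record which of the statements $f(i)<f(j)$, $f(i)=f(j)$ and ``$f(i)$ is marked'' are true. If $f$ is onto, then $D(f)$ computes a copy of $S$. We give $S^\omega$ the product of the discrete topologies.

\begin{lemma}\label{lem:vaught}
Let $S\equiv_\eta S'$ be countably infinite marked orders, where $\eta$ is a countable $\varepsilon$-number. Let $E\subseteq2^\omega$ be $\mathbf{\Sigma}^0_\beta$ with $\beta<\eta$. Then $D^{-1}[E]$ is meagre in $S^\omega$ iff it is meagre in $S'^\omega$.
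\begin{proof}
Say that $E$ is \emph{small at} a tuple $s$ if $D^{-1}[E]$ is meagre among the extensions of $s$. We show by induction on $\beta\ge1$ that if $(S,s)\equiv_{\omega\cdot\beta}(S',s')$, then the same $\mathbf{\Sigma}^0_\beta$ sets are small at $s$ and at $s'$. This suffices, as $\omega\cdot\beta<\eta$.

An open set $E$ fails to be small at $s$ iff the atomic type of some finite extension of $s$ fixes enough bits of $D(f)$ to place it in $E$. Such an extension can be matched. For $\beta>1$, write $E=\bigcup_n(2^\omega\setminus E_n)$ with $E_n\in\mathbf{\Sigma}^0_{\beta_n}$ and $\beta_n<\beta$. By the Baire property, $E$ fails to be small at $s$ iff some $E_n$ is small at some finite extension $t$ of $s$. We can match $t$ by $t'$ so that $(S,t)\equiv_{\omega\cdot\beta_n}(S',t')$, and the induction hypothesis applies.
\end{proof}
\end{lemma}

Like \name{Harrington} \cite{harrington}, we classify reals by the constructible objects of which they fail to have copies. Using Baire category and indistinguishable ordinals for this purpose is close to \name{Sami}'s proof \cite{sami} of Harrington's theorem, and coding bits by pairs of ordinals goes back to \name{Ash} and \name{Knight} \cite{ak}. The additional step here is to make the failure occur at exactly two prescribed lengths. Their relative position then carries one bit.

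\begin{proposition}\label{prop:two}
Assume that some real $r$ has no sharp. Then there are disjoint coanalytic sets $X_0,X_1\subseteq2^\omega$, both closed under arithmetical equivalence, such that every real is computable from an element of $X_0$ and from an element of $X_1$.
\begin{proof}
\emph{Definition of the sets.} Let $\Lambda$ be the class of non-zero limits of $\varepsilon$-numbers. Its elements are $\varepsilon$-numbers, and it contains all uncountable cardinals. For $\xi\in\Lambda$, the next $\varepsilon$-number is smaller than the next element of $\Lambda$, and both have cardinality $|\xi|$.

A \emph{word} of length $\xi$ is a map $u:\xi\to\{0,1\}$. For $\eta\geq1$, let $N_\eta(u)$ be the ordered sum of $\xi$ blocks, where block $i$ has type $\eta$ if $u(i)=0$ and type $\eta\cdot2$ if $u(i)=1$, and the first point of each block is marked. Given $\eta$, the isomorphism type of $N_\eta(u)$ determines $u$. A real $x$ \emph{sees} a word $u$ of length $\xi\in\Lambda$ if, for some $\eta$ with $1\le\eta<\xi$, the marked order $N_\eta(u)$ has a copy arithmetical in $x$. Put
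\[H_\beta(x)=\{\xi\in\Lambda\mid\text{$x$ does not see some word of length $\xi$ in $L_\beta[r]$}\}.\]
Let $X$ be the set of all $x$ such that $H_\beta(x)$ has at least two elements for some $\beta<\omega_1^{x\oplus r}$. For $x\in X$, take the least such $\beta$. Put $x$ into $X_0$ if the two least elements of $H_\beta(x)$ are consecutive in $\Lambda$, and into $X_1$ otherwise.

These sets are disjoint and closed under arithmetical equivalence. Whether a given structure on $\N$ is isomorphic to $N_\eta(u)$ is decided by a recursion along $N_\eta(u)$, which sends each point to the least element not yet used. So ``$x$ sees $u$'' is uniformly $\Delta_1$ over admissible sets containing $x$ and $u$. The same is true of $\Lambda$ and, given $r$, of $\beta\mapsto L_\beta[r]$. Thus $x\in X_i$ is a uniform $\Sigma_1$ condition over $L_{\omega_1^{x\oplus r}}[x\oplus r]$, and $X_i$ is $\Pi^1_1(r)$ by Fact~\ref{fact}(4).

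Fix a real $z$ and $i\in\{0,1\}$. The statement that some $x\in X_i$ computes $z$ is $\Sigma^1_2(z,r)$. So it suffices to find such an $x$ in a forcing extension.

\medskip\noindent\emph{A large structure and two small ones.} In this step, cardinals are those of $V$. Let $\xi_1=\aleph_\omega$. Let $\xi_2$ be the next element of $\Lambda$ if $i=0$, and let $\xi_2=\aleph_{\omega\cdot2}$ if $i=1$. For $j=1,2$, let $\eta_j$ be the next $\varepsilon$-number after $\xi_j$, and let $\kappa_j=|\xi_j|$. Let $\lambda=\aleph_{\omega\cdot2+1}$. Each $\kappa_j$ is singular, so by Fact~\ref{fact}(2) there are $\kappa_j^+$ words of length $\xi_j$ in $L[r]$. By condensation, for any uncountable cardinal $\kappa$, the words in $L[r]$ of length less than $\kappa$ lie in $L_\kappa[r]$.

Consider the words in $L_\lambda[r]$ with length in $\Lambda$. Let $W_0$, $W_1$ and $W_2$ be concatenations of all those whose length is, respectively, below $\xi_1$, strictly between $\xi_1$ and $\xi_2$, and above $\xi_2$. For $j=1,2$, append $\eta_j$ zeros to $W_j$, so that its length becomes a multiple of $\eta_j$. The length of $W_0$ has cardinality at most $\kappa_1$. The length of $W_1$ has cardinality at most $\kappa_2$; for $i=0$ this is because $W_1$ consists of the appended zeros only. Define
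\begin{align*}
S&=N_1(W_0)+N_{\eta_1}(W_1)+N_{\eta_2}(W_2),\\
S_1&=N_1(W_0)+N_{\eta_1}(0^{\eta_1}),\\
S_2&=N_1(W_0)+N_{\eta_1}(W_1)+N_{\eta_2}(0^{\eta_2}).
\end{align*}
Then $S$ has order type at least $\lambda$, while $|S_j|=\kappa_j$.

Pass to an extension $V[G]$ in which $(2^\lambda)^V$ is countable. As $\eta_2$ is a multiple of $\eta_1$, Lemma~\ref{lem:karp} gives $S\equiv_{\eta_j}S_j$ for $j=1,2$.

\medskip\noindent\emph{Words that stay unseen.} Fix $j\in\{1,2\}$. For a word $u\in L[r]$ of length $\xi_j$, let
\[E_u=\{y\in2^\omega\mid z\oplus y\text{ sees }u\}.\]
We bound its Borel rank. In a linear order on $\N$, the predecessors of $n$ have type $\alpha$ iff the predecessors of each $m$ below $n$ have some type less than $\alpha$, and each such type occurs. By induction this is a $\mathbf{\Pi}^0_{2\cdot\alpha+2}$ condition on the order. For $1\le\eta<\xi_j$, the order $N_\eta(u)$ has type $\xi_j$, so its copies form a $\mathbf{\Pi}^0_{\xi_j+2}$ set. Preimages under arithmetical maps stay in this class, since $n+\xi_j=\xi_j$ for finite $n$. Taking the union over all $\eta$ and all arithmetical maps, we see that $E_u$ is $\mathbf{\Sigma}^0_{\xi_j+3}$. Note that $\xi_j+3<\eta_j$.

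The sequences $f\in S_j^\omega$ that take each value infinitely often form a comeagre set. On this set, changing finitely many values of $f$ preserves the Turing degree of $D(f)$. By the topological zero-one law \cite[Theorem 8.47]{kechris}, each $D^{-1}[E_u]$ is therefore meagre or comeagre in $S_j^\omega$.

Suppose that all of them are comeagre. In $V[G]$ there are only countably many such $u$, and only countably many dense subsets of $S_j^{<\omega}$ that lie in $V$. So some $f$ in all the sets $D^{-1}[E_u]$ is generic over $V$ for $S_j^{<\omega}$. This forcing has size $\kappa_j$. Hence in $V[f]$ the ordinal $\xi_j$ is countable and $(\kappa_j^+)^V$ is not. Every well-order arithmetical in $z\oplus D(f)$ lies in $V[f]$, together with its isomorphism to an ordinal. A seen word of length $\xi_j$ is determined by an arithmetical definition and an ordinal $\eta<\xi_j$. So the seen words of that length form a countable set in $V[f]$, and yet they include $(\kappa_j^+)^V$ words of $L[r]$. This is a contradiction.

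We conclude that there is a word $u_j\in L_\lambda[r]$ of length $\xi_j$ such that $D^{-1}[E_{u_j}]$ is meagre in $S_j^\omega$. By Lemma~\ref{lem:vaught}, it is also meagre in $S^\omega$.

\medskip\noindent\emph{The real $x$.} Choose a surjective $f\in S^\omega$ outside these two meagre sets, and let $x=z\oplus D(f)$. Then $x$ sees neither $u_1$ nor $u_2$. It computes a copy of $S$, so $\lambda<\omega_1^{x\oplus r}$. Let $u\in L_\lambda[r]$ have length $\xi\in\Lambda\setminus\{\xi_1,\xi_2\}$. By construction, $N_\eta(u)$ is an interval of $S$ for some $\eta\in\{1,\eta_1,\eta_2\}$ with $\eta<\xi$. So $x$ sees $u$. Therefore $H_\lambda(x)=\{\xi_1,\xi_2\}$. As $H_\beta(x)$ increases with $\beta$, the first of these sets with two elements is $\{\xi_1,\xi_2\}$. Hence $x\in X_i$.
\end{proof}
\end{proposition}

\begin{theorem}\label{thm:equiv}
The following are equivalent over ZFC.
\begin{enumerate}
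\item Analytic determinacy holds.
\item Every game with countably many choices and analytic preferences, in which every player has a best response to every profile, has a Nash equilibrium.
\item Every game in which two players alternately choose bits, and whose preferences are $G_\delta$ strict partial orders that have maxima, has a Nash equilibrium.
\end{enumerate}
\begin{proof}
$1.\Rightarrow2.$ This is Corollary~\ref{cor:br}(3).

$2.\Rightarrow3.$ The games in 3.\ are among those in 2.

$3.\Rightarrow1.$ Assume that analytic determinacy fails. By Fact~\ref{fact}(1), some real has no sharp. Let $X_a$ and $X_b$ be the two sets from Proposition~\ref{prop:two}. To see that $X_e$ is $e$-large, let $K$ be closed with $x_e[K]=2^\omega$. Choose $x\in X_e$ that computes the tree of prefixes of elements of $K$. Then $\{p\in K\mid x_e(p)=x\}$ is a non-empty $\Pi^0_1(x)$ subset of $2^\omega$. Its leftmost element is arithmetical in $x$ and computes $x$, so it lies in $K\cap X_e$.

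The complement of $X_e$ is analytic, and hence is the projection of a $G_\delta$ set $R_e\subseteq2^\omega\times2^\omega$. Lemma~\ref{lem:game} now yields a counterexample to 3.
\end{proof}
\end{theorem}

The statement about Borel preferences in the introduction lies between 2.\ and 3., so it is equivalent to analytic determinacy as well. The class $G_\delta$ in 3.\ is optimal in the Borel hierarchy: with $F_\sigma$ in its place, the statement is a theorem of ZFC by Corollary~\ref{cor:br}(2).

\section{Outlook}
Our results concern Nash equilibria only. For antagonistic strict weak orders, \cite{lp} also obtains subgame perfect equilibria. With partial orders, the strategies from Lemma~\ref{lem:global} produce acceptable plays, but we have not shown that they can be chosen as best responses to one another.

\begin{question}
Let two players have mutually inverse Borel strict partial orders as preferences, and let both satisfy the comb and fan conditions. Is there a subgame perfect equilibrium?
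\end{question}

For coanalytic preferences the best-response relation is $\mathbf{\Pi}^1_2$, so Theorem~\ref{thm:br} turns best responses into equilibria under $\mathbf{\Pi}^1_2$ determinacy. We do not know the exact strength of that statement.

\end{document}
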